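\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}\nolimits}
\newcommand{\Mod}{\opname{Mod}}
\newcommand{\per}{\opname{per}}
\newcommand{\colim}{\opname{colim}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\sg}{\opname{sg}}
\newcommand{\sgh}{\widehat{\opname{Sg}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\liso}{\xleftarrow{\sim}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{L}}
\newcommand{\act}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
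\newcommand{\cd}{{\mathscr D}}
\newcommand{\cl}{{\mathscr L}}
\newcommand{\cm}{{\mathscr M}}
\newcommand{\cs}{{\mathscr S}}
\newcommand{\ct}{{\mathscr T}}
\newcommand{\cy}{{\mathscr Y}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\renewcommand{\phi}{\varphi}
\newcommand{\del}{\partial}

\begin{document}


\title[Singular Hochschild cochains via the singularity category]
{Singular Hochschild cochains via the\\ singularity category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Keller's conjecture that the canonical morphism from the singular
Hochschild cohomology of an algebra $A$ to the Hochschild cohomology of its dg
singularity category lifts to the homotopy category of $B_\infty$-algebras.
The lift exists without any finiteness hypothesis on $A$, and it is invertible
when the bounded dg derived category is smooth. Answering a question of
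Keller, we also show that without smoothness, singular Hochschild cohomology
need not be the Hochschild cohomology of any dg category.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an algebra over a commutative ring $k$ whose underlying $k$-module is
projective. Modules are right modules, and unadorned tensor products are taken
over $k$. In this introduction only, we assume that $A$ and $A^e=A\ten A^{op}$
are right noetherian. The {\em singularity category} of Buchweitz
\cite{Buchweitz86} and Orlov \cite{Orlov04} is
\[
\sg(A)=\cd^b(\mod A)/\per(A).
\]
The corresponding quotient of differential graded (=dg) categories
\cite{Keller99, Drinfeld04} is denoted by $\sg_{dg}(A)$. One can then form two
graded algebras: the Hochschild cohomology of $\sg_{dg}(A)$ and the
{\em singular Hochschild cohomology}
\[
HH^n_{sg}(A,A)=\Hom_{\sg(A^e)}(A,\Sigma^n A),\quad n\in\Z.
\]
For $k$ of finite global dimension, Keller \cite[Theorem~1.1]{Keller18}
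constructed a morphism of graded algebras
\[
\Phi: HH^*_{sg}(A,A)\to HH^*(\sg_{dg}(A),\sg_{dg}(A)).
\]
He proved that it is invertible if $\cd^b_{dg}(\mod A)$ is {\em smooth}, that is,
if the identity bimodule of this dg category is perfect.

Both graded algebras are the cohomology of $B_\infty$-algebras in the sense of
\cite[5.2]{GetzlerJones94}. For the target of $\Phi$, one takes the Hochschild
cochain complex. For the source, one takes the singular Hochschild cochain complex
$C_{sg}(A,A)$ constructed by Wang \cite{Wang21}. Keller conjectured
\cite[Conjecture~1.3]{Keller18} that $\Phi$ lifts to the homotopy category of
$B_\infty$-algebras. The earlier results we know of concern finite-dimensional
algebras over a field. Chen--Li--Wang \cite{ChenLiWang25} showed that the two
$B_\infty$-algebras are isomorphic for radical square zero quiver algebras and
for gentle algebras. Recently, Xi--Zhang \cite{XiZhang26} proved the conjecture
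for all split finite-dimensional algebras. Both papers rely on Leavitt path
algebras of finite quivers. We prove the conjecture in general.

\begin{theorem}\label{thm:main}
Let $k$ be of finite global dimension.
\begin{itemize}
\item[a)] In the homotopy category of $B_\infty$-algebras, there is a morphism
\[
\widetilde{\Phi}: C_{sg}(A,A)\to C(\sg_{dg}(A),\sg_{dg}(A))
\]
which induces $\Phi$ in cohomology. In particular, $\Phi$ is a morphism of
Gerstenhaber algebras.
\item[b)] The morphism $\widetilde{\Phi}$ is invertible whenever
$\cd^b_{dg}(\mod A)$ is smooth.
\end{itemize}
\end{theorem}

We construct $\widetilde\Phi$ as a zigzag of strict morphisms, so it does not
matter whether the homotopy category is defined using strict or arbitrary
$B_\infty$-morphisms. Part b) follows from part a) and Keller's theorem, but the
construction also gives a short direct proof.

By Theorems A and B of Elagin--Lunts--Schn\"urer \cite{ELS}, the hypothesis of b)
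holds over a field $k$ in the following cases: $A$ is finite-dimensional with
separable semisimple quotient, or $k$ is perfect and $A$ is a finite module over
its center, which is a finitely generated $k$-algebra. Thus $\widetilde\Phi$ is
invertible for every finitely generated commutative algebra over a perfect
field, whatever its singularities. Since the Hochschild complex is invariant
under derived Morita equivalence \cite{Keller03}, we also obtain the following.

\begin{corollary}
Let $k$ be a field and let $A$ and $A'$ be algebras as above with smooth bounded
dg derived categories. If $\sg_{dg}(A)$ and $\sg_{dg}(A')$ are derived Morita
equivalent, then $C_{sg}(A,A)$ and $C_{sg}(A',A')$ are isomorphic in the
homotopy category of $B_\infty$-algebras.
\end{corollary}

Xiao-Wu Chen observed that $\Phi$ is not invertible when $A$ is a finite
inseparable field extension of $k$, cf.\ \cite[Example~1.2]{Keller18}. One might
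hope to remove the smoothness hypothesis by replacing $\sg_{dg}(A)$ with another
dg category. Indeed, Keller asks in the introduction of \cite{Keller18} whether
$HH^*_{sg}(A,A)$ is always the Hochschild cohomology of a dg category. The
answer is negative, even if one disregards the higher structure.

\begin{theorem}\label{thm:nonrealizable}
Let $k$ be a field and $A=k(x)$ a finite extension generated by an inseparable
element $x$. Then no small dg $k$-category has Hochschild cohomology isomorphic
to $HH^*_{sg}(A,A)$ as a graded $k$-algebra.
\end{theorem}

We do not know whether there is such an example over a perfect field.

The proof of Theorem~\ref{thm:main} starts from the observation that Wang's
braces are the coefficients of a conjugation. The formula is the one which
describes the endomorphism of a Cuntz algebra associated with a unitary, cf.\
\cite{Cuntz80} and \cite[2.2]{ContiSzymanski}. (The link between singular
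Hochschild cochains and Leavitt algebras goes back to \cite{ChenLiWang25}.) The
same conjugation lets singular Hochschild cochains act on the singular Yoneda
category of Chen--Wang \cite{ChenWang24}, which is a model for $\sg_{dg}(A)$.
Using this action, we glue the two $B_\infty$-algebras into a third one, in
imitation of the Hochschild complex of a triangular matrix algebra used in
\cite{Keller03}.

Section~\ref{s:main} contains the statement and proof of a version of
Theorem~\ref{thm:main} for non noetherian algebras over arbitrary ground rings.
Section~\ref{s:nonrealizable} is devoted to Theorem~\ref{thm:nonrealizable}.

\section{Generalization and proof}\label{s:main}

\subsection{Arbitrary algebras and ground rings}\label{ss:general}
From now on, $k$ is any commutative ring and $A$ is any $k$-algebra projective
over $k$. The trace ideal $\{\phi(1)\mid \phi\in\Hom_k(A,k)\}$ is finitely
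generated and idempotent. After replacing $k$ with the corresponding direct
factor, we may and will assume that $k$ is a direct summand of $A$. Our
terminology for dg categories is that of \cite{Keller06d}. Enveloping categories
and Hochschild complexes are formed using functorial cofibrant resolutions which
are the identity on objects, cf.\ \cite[Proposition~2.3]{Toen07}.

Let $\cd^{pc}_{dg}(A/k)$ be the dg category of those right bounded complexes of
finitely generated projective $A$-modules which, over $k$, are quasi-isomorphic
to bounded complexes of projective modules. Let $\sg_{dg}(A/k)$ be its dg
quotient by the perfect complexes. If $k$ has finite global dimension, the
condition over $k$ just says that the homology is bounded. We then recover the
dg categories $\cd^{pc}_{dg}(A)$ and $\sg_{dg}(A)$ of \cite[2.1]{Keller18}, and
for right noetherian $A$ those of the introduction. Some condition over $k$ is
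needed: for $A=k$ noetherian and not regular, singular Hochschild cohomology
vanishes but $\sg(A)$ does not.

As in \cite{Keller18}, we let $\sgh(A^e)$ be the quotient of $\cd^b(\Mod A^e)$ by
the bounded complexes of projective modules, and we put
$HH^n_{sg}(A,A)=\Hom_{\sgh(A^e)}(A,\Sigma^nA)$. If $P$ is a projective bimodule
resolution of $A$ and $\sigma_{\leq -p}P$ are its stupid truncations, then by
\cite[Lemma~2.4]{Keller18} we have
\begin{equation}\label{eq:colim}
\colim_p\Hom_{\cd A^e}(A,\Sigma^n\sigma_{\leq -p}P)\iso HH^n_{sg}(A,A).
\end{equation}

Let us recall the construction of $\Phi$ from \cite[2.5]{Keller18}. Let
$q:\cm\to\cs$ be a model for the quotient functor
$\cd^{pc}_{dg}(A/k)\to\sg_{dg}(A/k)$. An $\cm$-bimodule $E$ has values $E(X,Y)$,
contravariant in $X$ and covariant in $Y$. Let $R:\cd(\cm^e)\to\cd(A^e)$ be the
restriction $E\mapsto E(A,A)$. Restriction in either variable has fully faithful
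left and right adjoints. The left adjoint in $Y$ followed by the right adjoint
in $X$ is a fully faithful functor $H:\cd(A^e)\to\cd(\cm^e)$ such that
$RH\cong\id$ and
\[
H(N)(X,Y)=\RHom_A(X,Y\lten_A N).
\]
A bimodule $E$ lies in the essential image of $H$ if the adjunction morphisms
\begin{equation}\label{eq:image}
\begin{aligned}
\cm(A,Y)\lten_A E(A,A)&\to E(A,Y),\\
E(X,Y)&\to\RHom_A(\cm(A,X),E(A,Y))
\end{aligned}
\end{equation}
are invertible, and then $E\cong HRE$ naturally. In particular, $H(A)$ is the
identity bimodule $I_\cm$.

Let $q^*:\cd(\cm^e)\to\cd(\cs^e)$ be left adjoint to the restriction $q_*$. Since
$q$ is a localization, the canonical morphism $q^*I_\cm\to I_\cs$ is invertible
\cite[Proposition~3.10~a)]{Keller11}. If $N$ is a projective bimodule, then
$Y\lten_AN$ is quasi-isomorphic to a bounded complex of projective $A$-modules.
Moreover, $\RHom_A(X,-)$ commutes with sums of copies of $A$. So $H(N)(?,Y)$ lies
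in the localizing subcategory generated by $\cm(?,A)$, and $q^*H(N)=0$. Hence
$q^*H$ induces a functor $\sgh(A^e)\to\cd(\cs^e)$ taking $A$ to $I_\cs$. By
definition, $\Phi$ is its effect on graded endomorphism algebras.

\begin{theorem}\label{thm:general}
There are a cofibrant model $\ct$ of $\sg_{dg}(A/k)$ and a diagram of strict
morphisms of $B_\infty$-algebras
\[
C_{sg}(A,A)\liso C_1\iso C_2\liso C_3\longrightarrow C(\ct,\ct)
\]
whose first three arrows are quasi-isomorphisms and which induces $\Phi$ in
cohomology. If $\cd^{pc}_{dg}(A/k)$ is smooth, the last arrow is also a
quasi-isomorphism.
\end{theorem}

This contains Theorem~\ref{thm:main}. The proof occupies the rest of the section.

\subsection{Brace algebras}\label{ss:braces}
The symbol $\pm$ always denotes the Koszul sign of the permutation of the graded
symbols in a formula. For a graded $k$-module $\fg$, let $T\fg$ be the tensor
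coalgebra. We write its elements as words, so that
$\Delta U=\sum_{U=U_1U_2}U_1\ten U_2$. Suppose we are given a map
$\fg\ten T\fg\to\fg$, $x\ten U\mapsto x\{U\}$, of degree $0$ with
$x\{\emptyset\}=x$. It determines a morphism of coalgebras
$*:T\fg\ten T\fg\to T\fg$ by
\[
(y_1\cdots y_r)*V=\sum_{V=V_0\cdots V_{2r}}\pm\,
V_0\;y_1\{V_1\}\;V_2\cdots y_r\{V_{2r-1}\}\;V_{2r}.
\]
One calls $\fg$ a {\em brace algebra} if $x\{U\}\{V\}=x\{U*V\}$. Then $T\fg$ is a
bialgebra.

A {\em Maurer--Cartan element} is an element $\gamma\in\fg^1$ with
$\gamma\{\gamma\}=0$, or equivalently $\gamma*\gamma=0$. The graded commutator
with $\gamma$ makes $T\fg$ into a dg bialgebra, that is, it makes $\Sigma^{-1}\fg$
into a $B_\infty$-algebra \cite{GetzlerJones94, GerstenhaberVoronov95}. The
operations of this $B_\infty$-algebra are the braces, the differential
\[
\delta x=[\gamma,x]=\gamma\{x\}-(-1)^{|x|}x\{\gamma\}
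\]
and the products $\gamma\{x_1\cdots x_r\}$, $r\geq 2$. A linear map which
preserves the braces and the Maurer--Cartan elements is a strict
$B_\infty$-morphism.

For a dg category $\ct$, the space $\fc=\Sigma C(\ct,\ct)$ consists of the
families of multilinear maps taking composable strings $(sg_1,\ldots,sg_r)$,
$r\geq0$, of suspended morphisms to suspended morphisms. Its braces are given by
insertion, and its Maurer--Cartan element $\tau$ has the two components
\[
\tau(sg)=-s\,dg,\qquad \tau(sg,sh)=(-1)^{|g|}s(gh).
\]

\subsection{Braces via conjugation}
Put $W=\Sigma A$ and write $W^m$ for $W^{\ten m}$. We define a graded category
$\cl$ whose objects are the bounded graded $k$-modules by
\[
\cl(X,Y)=\colim_p\bigoplus_{m\geq0}\Hom_k(X\ten W^m,Y\ten W^p).
\]
The transition maps are $f\mapsto f\ten\id_W$. They are injective because $k$ is a
summand of $A$. A morphism is {\em of type $(m,p)$} if it is represented by a map
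$X\ten W^m\to Y\ten W^p$. To compose two morphisms, we tensor their
representatives with copies of $\id_W$ until they become composable.

Let $L=\cl(k,k)$. For each object $X$ and each $i\geq0$, we have an algebra
morphism
\[
L\to\cl(X,X),\qquad y\mapsto y^{(i)}=\id_X\ten\id_{W^i}\ten y.
\]
The object $X$ will be clear from the context. If $f$ is of type $(m,p)$, then
\begin{equation}\label{eq:interchange}
f\,y^{(m)}=(-1)^{|f||y|}\,y^{(p)}f,
\end{equation}
since both sides are represented by $f\ten y$.

Let $K$ be one of the coalgebras $TL$ and $TL\ten TL$. Let $\cl^K$ be the graded
category with the same objects as $\cl$, with morphism spaces
$\Hom_k(K,\cl(X,Y))$ and with the composition
\[
(\phi\psi)(c)=\sum\pm\,\phi(c_2)\psi(c_1),\quad\mbox{where }
\Delta c=\sum c_1\ten c_2.
\]
Notice the reversed order. Via the counit $\varepsilon$, the category $\cl^K$
contains $\cl$. Put $L^K=\cl^K(k,k)$, and let $v\in L^K$ be of degree $0$ with
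$v(1)=1$. Then $v$ is invertible because $K$ is conilpotent. Put
\[
v_n=v^{(n-1)}\cdots v^{(1)}v^{(0)}\qquad\mbox{and}\qquad
\alpha_v(f)=v_p^{-1}\,f\,v_m
\]
for $f$ of type $(m,p)$. By \eqref{eq:interchange}, the morphism $\alpha_v(f)$ does
not change if we replace $(m,p)$ with $(m+1,p+1)$. So we obtain a functor
$\alpha_v:\cl\to\cl^K$.

Define $u\in L^{TL}$ by $u(\emptyset)=1$, by $u(y)=y$ for $y\in L$ and by $u(U)=0$
for longer words. For $f\in\cl(X,Y)$, $x\in L$ and $U\in TL$, we put
\[
f\act{U}=\alpha_u(f)(U)\qquad\mbox{and}\qquad x\{U\}=(u\,\alpha_u(x))(U).
\]
If $x$ is of type $(m,p+1)$, we have
$u\,\alpha_u(x)=(u^{(1)})^{-1}\cdots(u^{(p)})^{-1}x\,u_m$. By expanding the
inverses as geometric series, we find
\begin{equation}\label{eq:wang}
x\{y_1\cdots y_r\}=\sum\pm(-1)^{r-j}\,
y_r^{(l_r)}\cdots y_{j+1}^{(l_{j+1})}\;x\;y_j^{(i_j)}\cdots y_1^{(i_1)},
\end{equation}
where the sum ranges over
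\[
0\leq j\leq r,\qquad 0\leq i_1<\cdots<i_j<m,\qquad
1\leq l_r\leq\cdots\leq l_{j+1}\leq p.
\]
Similarly, for $f$ of type $(m,p)$ and $y\in L$, we have
\begin{equation}\label{eq:one-letter}
f\act{y}=\sum_{0\leq i<m}f\,y^{(i)}-(-1)^{|f||y|}\sum_{0\leq l<p}y^{(l)}f.
\end{equation}

\begin{lemma}\label{lemma:action}
The operations $x\{U\}$ make $L$ into a brace algebra. For composable morphisms
$f$ and $g$ of $\cl$, we have
\[
f\act{U}\act{V}=f\act{U*V}\qquad\mbox{and}\qquad
(gf)\act{U}=\sum_{U=U_1U_2}\pm\,g\act{U_2}\,f\act{U_1}.
\]
\end{lemma}

\begin{proof}
The last formula says that $\alpha_u$ is a functor. It follows that
\[
\beta:\cl^{TL}\to\cl^{TL\ten TL},\qquad \beta(\phi)(U\ten V)=\phi(U)\act{V},
\]
is a functor. Define $v\in L^{TL\ten TL}$ by $v(U\ten V)=\varepsilon(U)u(V)$, and put
$w=v\,\beta(u)$. We have $\beta(f)=\alpha_v(f)$ for each morphism $f$ of $\cl$.
Since $u_{n+1}=u_n^{(1)}u$, we have $\alpha_u(x^{(1)})=u^{-1}\alpha_u(x)^{(1)}u$ for
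$x\in L$. Hence
\[
\beta(\phi^{(1)})=v^{-1}\beta(\phi)^{(1)}v\qquad\mbox{for }\phi\in L^{TL}.
\]
We claim that $\beta(u_n)=v_n^{-1}w_n$. This is clear for $n=0$, and by induction
\[
\beta(u_{n+1})=\beta(u_n^{(1)})\,\beta(u)
=v^{-1}(v_n^{-1}w_n)^{(1)}\,v\,\beta(u)=v_{n+1}^{-1}w_{n+1}.
\]
Since $\beta$ commutes with $\id_X\ten\,?$, the claim holds at every object $X$.
For $f$ of type $(m,p)$ and $x\in L$, we deduce
\begin{align*}
\beta(\alpha_u(f))&=(w_p^{-1}v_p)(v_p^{-1}f\,v_m)(v_m^{-1}w_m)=\alpha_w(f),\\
v\,\beta(u\,\alpha_u(x))&=w\,\alpha_w(x).
\end{align*}
The values of the left hand sides at $U\ten V$ are $f\act{U}\act{V}$ and
$x\{U\}\{V\}$. On the other hand, by distinguishing whether $U$ has length $0$,
$1$ or at least $2$, we see that
\[
w(U\ten V)=u(U)\{V\}=u(U*V).
\]
As $*$ is a morphism of coalgebras, composition with $*$ is a functor
$\cl^{TL}\to\cl^{TL\ten TL}$. It fixes $\cl$ and takes each $u^{(i)}$ to $w^{(i)}$.
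So the values of the right hand sides at $U\ten V$ are $f\act{U*V}$ and
$x\{U*V\}$.
\end{proof}

Let $\mu\in L$ be the element of type $(2,1)$ given by $\mu(sa\ten sb)=s(ab)$.
Since $A$ is associative, $\mu$ is a Maurer--Cartan element. We let $C_2$ be the
resulting $B_\infty$-algebra $\Sigma^{-1}L$.

\subsection{The singular Yoneda category}\label{ss:yoneda}
We need a non normalized variant, over $k$, of the construction of Chen--Wang
\cite{ChenWang24}. Let $A_+\cong A\times k$ be obtained from $A$ by adjoining a new
unit, and let $e\in A_+$ be the unit of $A$. The inclusion of the $A$-modules
into the $A_+$-modules has the right adjoint $M\mapsto Me$. Both functors are
exact and preserve projectives.

Let $X$ be a bounded complex of $A_+$-modules which are projective over $k$. Let
$\rho_X\in\cl(X,X)$ be the sum of the differential of $X$ and the map
\[
X\ten W\to X,\qquad x\ten sa\mapsto-(-1)^{|x|}xa.
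\]
It has degree $1$, and the axioms for a complex of modules amount to
\begin{equation}\label{eq:rho}
\rho_X^2+\rho_X\act{\mu}=0.
\end{equation}
By Lemma~\ref{lemma:action}, the map $f\mapsto-(-1)^{|f|}f\act{\mu}$ is a
derivation of $\cl$ of square zero. In view of \eqref{eq:rho}, we can twist it by
the $\rho_X$. So these complexes form a dg category with morphism spaces
$\cl(X,Y)$ and differential
\begin{equation}\label{eq:d}
df=\rho_Yf-(-1)^{|f|}\bigl(f\rho_X+f\act{\mu}\bigr).
\end{equation}

Let $\Omega Y$ be the complex $Y\ten W$ with the action
\[
(y\ten sa)b=y\ten s(ab)-ya\ten sb,\qquad b\in A.
\]
Then $\rho_{\Omega Y}$, viewed in $\cl(Y,Y)$, equals $\rho_Y+\mu^{(0)}$. For $f$ of type
$(m,p)$, formula \eqref{eq:one-letter} therefore gives
\[
df=\rho_{\Omega^pY}\,f-(-1)^{|f|}f\Bigl(\rho_X+\sum_{i<m}\mu^{(i)}\Bigr).
\]
Thus the morphisms of the types $(m,p)$, $m\geq0$, span a subcomplex $E_p(X,Y)$,
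and we have
\[
E_p(X,Y)=\Hom_{A_+}(BX,\Omega^pY),\qquad \cl(X,Y)=\bigcup_pE_p(X,Y),
\]
where $BX=X\ten TW\ten A_+$ is the bar resolution. The complex $BX$ is right
bounded with projective components, so that $E_p(X,Y)$ computes
$\RHom_{A_+}(X,\Omega^pY)$.

The complexes $E_0(X,Y)$ form a dg subcategory $\cy$. It is the usual dg category
of $A_\infty$-morphisms, and $B$ is a dg functor from $\cy$ to complexes of
$A_+$-modules which induces quasi-isomorphisms in the morphism complexes. Each
$E_p$ is stable under composition with morphisms of $\cy$ on both sides.

We have $B\Omega Y=BY/(Y\ten A_+)$. The projection defines a morphism
$\theta:Y\to\Omega Y$ in the derived category, and the cone over its iterate
$\theta^p:Y\to\Omega^pY$ is isomorphic to a bounded complex of projective modules.
As a morphism of $\cy$, the morphism $\theta$ is the identity map of $Y\ten W$.
Thus composition with $\theta:\Omega^pY\to\Omega^{p+1}Y$ takes $f$ to $f\ten\id_W$. In
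other words, it is the inclusion $E_p\subset E_{p+1}$.

From now on, we let $\cm\subset\cy$ be the full subcategory of the bounded
complexes of finitely generated $A$-modules, projective over $k$, which are
quasi-isomorphic to objects of $\cd^{pc}_{dg}(A/k)$. Each object of
$\cd^{pc}_{dg}(A/k)$ is quasi-isomorphic to such a complex, namely to a
sufficiently low canonical truncation. Hence $\cm$ is a model for
$\cd^{pc}_{dg}(A/k)$. The dg functor $A\to\cm$ takes $a$ to left multiplication by
$a$, a morphism of type $(0,0)$. Let $\cs$ be the dg category with the same
objects as $\cm$ and the morphism complexes $\cl(X,Y)$.

\begin{lemma}[cf.\ \cite{ChenWang24}]\label{lemma:quotient}
The inclusion $q:\cm\to\cs$ identifies $\cs$ with $\sg_{dg}(A/k)$.
\end{lemma}

\begin{proof}
We have $H^n\cs(X,Y)=\colim_p\Hom_{\cd A_+}(X,\Sigma^n\Omega^pY)$. If $X$ is perfect,
this vanishes for degree reasons. So $q$ induces a morphism
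$\sg_{dg}(A/k)\to\cs$ in the homotopy category of dg categories. Since $\cm$ is
stable under shifts, it suffices to show that the induced functor in $H^0$ is
fully faithful.

Each morphism from an object $X$ of $\cm$ to a bounded complex $Q$ of projective
$A_+$-modules factors through a perfect complex of $A$-modules, cf.\
\cite[Lemma~2.2]{Keller18}. Indeed, we may replace $Q$ with $Qe$ and assume that
its components are free over $A$. The image of a map from a resolution of $X$ by
finitely generated projectives then lies in a subcomplex with finitely generated
free components.

If $f:X\to Y$ vanishes in $H^0\cs$, then $\theta^pf=0$ for some $p$. So $f$ factors
through a shift of the cone over $\theta^p$ and hence through a perfect complex.
This proves faithfulness. Now let $g:X\to\Omega^pY$ be given. Its composition with
the morphism to the cone over $\theta^p$ factors through a perfect complex $Q$.
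Form a triangle $X'\xrightarrow{t}X\to Q\to\Sigma X'$. Then $gt=\theta^pf$ for some
$f:X'\to Y$, and $g$ is the image of the fraction $ft^{-1}$.
\end{proof}

\subsection{Comparison with Wang's complex}\label{ss:wang}
Let $L_p\subset L$ be the span of the elements of the types $(m,p+1)$, $m\geq0$. We
write such an element as $x=sf$, where $f$ maps $W^m$ to the $A$-$A_+$-bimodule
$\Omega^pA=A\ten W^p$. By \eqref{eq:wang}, we have
\[
\delta x=\mu\,x^{(1)}+\sum_{l=0}^{p}\mu^{(l)}x-(-1)^{|x|}\sum_{i<m}x\,\mu^{(i)}.
\]
The first term is given by the left action on $\Omega^pA$ and the first sum by the
right action. Thus $\Sigma^{-1}L_p$ is the non normalized Hochschild complex
$C(A,\Omega^pA)$. The map taking $f$ to
\begin{equation}\label{eq:hat}
\hat f=-\rho_A\act{sf},\qquad \hat f(a\ten\omega)=af(\omega),
\end{equation}
identifies it with the subcomplex of $E_p(A,A)$ formed by the bimodule maps
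$BA\to\Omega^pA$.

Put $N_p=(\Omega^pA)e$. A cocycle $f$ of degree $n$ defines a morphism
$A\to\Sigma^nN_p$ of $\cd(A^e)$, which we still denote by $\hat f$. This gives an
isomorphism
\begin{equation}\label{eq:stage}
H^n(\Sigma^{-1}L_p)\iso\Hom_{\cd A^e}(A,\Sigma^nN_p).
\end{equation}
The constructions of \ref{ss:yoneda} respect the left $A$-actions, so the
inclusion $L_p\subset L_{p+1}$ corresponds to composition with $\theta$. Moreover,
$P=(BA)e$ is the bar resolution of the bimodule $A$, and
$(B\Omega^pA)e=\sigma_{\leq-p}P$. By \eqref{eq:colim}, we obtain an isomorphism
\begin{equation}\label{eq:identification}
H^*(C_2)\iso HH^*_{sg}(A,A),\qquad [f]\mapsto(\theta^p)^{-1}\hat f.
\end{equation}

Wang's complex is the normalized version of $C_2$. Put $\ol W=\Sigma(A/k)$, and let
$\ol\Omega{}^pA=A\ten\ol W{}^p$ be the bimodule of non commutative $p$-forms. It is a
quotient bimodule of $\Omega^pA$. Writing $\ol C$ for normalized cochains, one has
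\[
C_{sg}(A,A)=\colim_p\ol C(A,\ol\Omega{}^pA)
\]
with the transition maps $f\mapsto f\ten\id$, cf.\ \cite[Definition~3.2]{Wang21}.
This is the {\em left} singular Hochschild complex of \cite{ChenLiWang25, XiZhang26}.
Those papers use left modules, which is why the opposite algebra appears in
their statements. The cohomology of $C_{sg}(A,A)$ is identified with
$HH^*_{sg}(A,A)$ by the rule \eqref{eq:identification}, applied to the normalized
bar resolution.

The elements of $\Sigma C_{sg}(A,A)$ are represented by maps
$\ol W{}^m\to W\ten\ol W{}^p$. The product of two such maps is
$\mu\{xy\}=\pm\mu\,y^{(1)}x$. The braces are given by \eqref{eq:wang}, where the first
output of each $y_i$ is projected to $\ol W$. In \cite[section~5]{Wang21} and
\cite[section~8]{ChenLiWang25}, the summands of \eqref{eq:wang} are drawn as cacti:
$y_1,\ldots,y_j$ are attached to inputs of $x$, and $y_{j+1},\ldots,y_r$ to the arcs
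between its outputs. These references work over a field. The proof of the next
lemma also shows that the formulas define a $B_\infty$-algebra over any $k$.

Let $L'_p\subset L_p$ be the subcomplex of the cochains whose image under the
surjection $C(A,\Omega^pA)\to C(A,\ol\Omega{}^pA)$ is normalized. We have
$L'_p\subset L'_{p+1}$. Let $L'$ be the union, and put $C_1=\Sigma^{-1}L'$.

\begin{lemma}\label{lemma:normalization}
The complex $C_1$ is a $B_\infty$-subalgebra of $C_2$. The inclusion $C_1\to C_2$
and the canonical surjection $C_1\to C_{sg}(A,A)$ are strict
$B_\infty$-quasi-isomorphisms compatible with the identifications of the
cohomology with $HH^*_{sg}(A,A)$.
\end{lemma}

\begin{proof}
A map $W^m\to W\ten W^p$ belongs to $L'_p$ if and only if it descends to a map
$\ol W{}^m\to W\ten\ol W{}^p$. Consider a summand of \eqref{eq:wang} with $x$ and all
$y_i$ in $L'$. The factors to the right of $x$ descend to maps between tensor
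powers of $\ol W$. Those to the left of $x$ descend to maps between spaces
$W\ten\ol W{}^n$, because all the $l_i$ are positive. So the summand lies in $L'$ and
induces the corresponding summand for $C_{sg}(A,A)$. The same holds for
$\mu\,y^{(1)}x$, whose factors descend to maps
\[
\ol W{}^{m}\to W\ten\ol W{}^{n}\to W\ten W\ten\ol W{}^{p}\to W\ten\ol W{}^{p}.
\]
The products $\mu\{x_1\cdots x_r\}$ vanish for $r>2$. Hence $C_1$ is a subalgebra
and both maps are strict morphisms.

Up to a shift, the quotient $L_p/L'_p$ is
$C(A,\ol\Omega{}^pA)/\ol C(A,\ol\Omega{}^pA)$, which is acyclic by the normalization
theorem. So $C_1\to C_2$ is a quasi-isomorphism. Finally, let $sf\in L'_p$ be a
cocycle. In $\cd(A^e)$, composition with the projection $N_p\to\ol\Omega{}^pA$ takes
$\hat f$ and $\theta^p$ to their normalized counterparts. So the two images of $f$
define the same fraction in $\sgh(A^e)$. This proves the compatibility, and it
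follows that $C_1\to C_{sg}(A,A)$ is a quasi-isomorphism.
\end{proof}

\subsection{Gluing}\label{ss:gluing}
Let $F:\ct\to\cs$ be the cofibrant resolution, and let $(\fc,\tau)$ be as in
\ref{ss:braces}. Let $\fn=C(\ct,\cs)$ be the graded space of Hochschild cochains of
$\ct$ with values in $\cs$. Its elements take strings $G=(sg_1,\ldots,sg_r)$ of
$\ct$ to morphisms of $\cs$. It is an associative algebra for the cup product
\[
(nn')(G)=\sum_{G=G_1G_2}\pm\,n(G_1)\,n'(G_2).
\]
For $C\in T\fc$, let $n\{C\}$ be the usual brace, given by insertion into the
arguments of $n$. For $U\in TL$, define $n\act{U}$ by
$n\act{U}(G)=\pm\,n(G)\act{U}$. These operations commute, since one acts on the
arguments and the other on the values. Put $n[C,U]=n\{C\}\act{U}$. The usual
properties of insertion and Lemma~\ref{lemma:action} give
\begin{align}
n[C,U][C',U']&=\pm\,n[C*C',U*U'],\label{eq:module}\\
(nn')[C,U]&=\sum_{C=C_1C_2,\;U=U_1U_2}\pm\,n[C_1,U_2]\;n'[C_2,U_1].\label{eq:product}
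\end{align}

We define braces on $\fg=\fc\oplus\fn\oplus L$. We consider words each of whose
letters lies in one of the three summands, called its {\em colour}. A word is
{\em ordered} if it is of the form $CU$ or $Cn'U$, where $C$ is a word in $\fc$,
$U$ is a word in $L$ and $n'\in\fn$. For $x$ in $\fc$ or in $L$, we let $x\{V\}$ be
the brace already defined if all letters of $V$ have the colour of $x$, and zero
otherwise. For $n\in\fn$, we put
\[
n\{CU\}=n[C,U],\qquad n\{Cn'U\}=(-1)^{|n'||U|}\,n[C,U]\,n',
\]
and $n\{V\}=0$ if $V$ is not ordered.

Let $\nu=\nu_0+\nu_1\in\fn^1$, where $\nu_0$ is the cochain of length $0$ given by the
$\rho_X$ and $\nu_1(sg)=Fg$.

\begin{lemma}\label{lemma:gluing}
The space $\fg$ is a brace algebra, and $\gamma=\tau+\nu+\mu$ is a Maurer--Cartan
element. If we put $C_3=\Sigma^{-1}\fg$, the projections $C_3\to C_2$ and
$C_3\to C(\ct,\ct)$ are strict $B_\infty$-morphisms, and the first one is a
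quasi-isomorphism.
\end{lemma}

\begin{proof}
We have to check that $x\{V\}\{V'\}=x\{V*V'\}$. If $x$ is in $\fc$ or in $L$, both
sides vanish unless all letters have the colour of $x$, and in that case the
identity is known. So let $x=n\in\fn$.

Consider a non zero word occurring in $V*V'$. The colours of $V$ form a
subsequence of its colours. The word $V'$ is recovered from it by replacing each
letter $y\{V'_i\}$, where $y$ is a letter of $V$, with the word $V'_i$. Hence, if
this word is ordered, so are $V$ and $V'$. Therefore both sides vanish unless $V$
and $V'$ are ordered.

Suppose first that $V'=C'U'$. If $V=CU$, the ordered part of $V*V'$ is
$\pm(C*C')(U*U')$, and the identity is \eqref{eq:module}. If $V=Cn'U$, the ordered
part is
\[
\sum_{C'=C'_1C'_2,\;U'=U'_1U'_2}\pm\,(C*C'_1)\;n'\{C'_2U'_1\}\;(U*U'_2).
\]
By \eqref{eq:module} and \eqref{eq:product}, we get
\[
n\{V*V'\}=\sum\pm\,n[C,U][C'_1,U'_2]\;n'[C'_2,U'_1]=\pm\,(n[C,U]\,n')[C',U'],
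\]
which is $n\{V\}\{V'\}$.

Now suppose that $V'=C'n''U'$. If $V=CU$, the ordered part of $V*V'$ is
$\pm(C*C')\,n''\,(U*U')$. If $V=Cn'U$, it is the sum above with $n'\{C'_2n''U'_1\}$ in
place of $n'\{C'_2U'_1\}$. In either case, the required identity is the one for
$V'=C'U'$ multiplied by $n''$ on the right. So $\fg$ is a brace algebra.

The components of $\gamma\{\gamma\}$ in $\fc$ and $L$ vanish. Its component in $\fn$ is
$\nu\{\tau\}+\nu\nu+\nu\act{\mu}$. In length $0$, this vanishes by \eqref{eq:rho}. By
\eqref{eq:d}, its value at $sg$ is
\[
-F(dg)+\rho_Y\,Fg-(-1)^{|g|}\bigl(Fg\,\rho_X+(Fg)\act{\mu}\bigr)=-F(dg)+d(Fg)=0.
\]
Its value at $(sg,sh)$ is $(-1)^{|g|}(F(gh)-Fg\,Fh)=0$, and it has no components
of greater length. So $\gamma$ is a Maurer--Cartan element. The projections onto
$\fc$ and $L$ preserve the braces and take $\gamma$ to $\tau$ and $\mu$.

For $n\in\fn$, formula \eqref{eq:d} gives
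\[
\delta n=\nu n-(-1)^{|n|}\bigl(n\{\tau\}+n\nu+n\act{\mu}\bigr)
=d\circ n+\nu_1n-(-1)^{|n|}\bigl(n\nu_1+n\{\tau\}\bigr).
\]
This is the Hochschild differential of $C(\ct,\cs)$. The differential of $\fg$ is
\begin{equation}\label{eq:total}
\delta(c,n,x)=\bigl([\tau,c],\;F\circ s^{-1}c+\delta n+\nu\act{x},\;[\mu,x]\bigr).
\end{equation}
So the kernel of $\fg\to L$ is the cone over $F_*:C(\ct,\ct)\to C(\ct,\cs)$. It is
acyclic because $F$ is a quasi-equivalence and the morphism complexes of $\ct$
are cofibrant over $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Lemmas~\ref{lemma:quotient}, \ref{lemma:normalization} and \ref{lemma:gluing}
provide the diagram. It remains to compute the induced map in cohomology. By
\eqref{eq:total}, the map
\[
\chi:C_2\to C(\ct,\cs),\qquad \chi(f)=-\nu\act{sf},
\]
is a morphism of complexes. If $(c,n,sf)$ is a cocycle of $\fg$, then
$F\circ s^{-1}c$ is cohomologous to $\chi(f)$. So the diagram takes the class of $f$
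to that of $\chi(f)$.

Let $A'\to\cm'\to\ct$ be the cofibrant resolution of $A\to\cm\to\cs$. Let $x=sf$
belong to $L_p$. If $g$ is of type $(m,0)$, then by \eqref{eq:one-letter}
\begin{equation}\label{eq:filtration}
g\act{x}=\sum_{i<m}g\,x^{(i)}.
\end{equation}
This lies in $E_p$: the target of $x^{(i)}$ has $i+p+1\leq m+p$ tensor factors $W$,
and $g$ consumes $m$ of them. Since the $\rho_X$ lie in $E_0$, it follows that
restriction to $\cm'$ turns $\chi$ into a compatible family of morphisms of
complexes
\[
\chi_p:\Sigma^{-1}L_p\to C(\cm',E_p).
\]

\begin{lemma}\label{lemma:chi}
There is an isomorphism $E_p\cong H(N_p)$ in $\cd(\cm^e)$ under which the inclusion
$I_\cm=E_0\to E_p$ becomes $H(\theta^p)$ and, for each cocycle $f$ of degree $n$ in
$\Sigma^{-1}L_p$, the class of $\chi_p(f)$ becomes $H(\hat f):I_\cm\to\Sigma^nH(N_p)$. In
particular, $\chi_p$ is a quasi-isomorphism.
\end{lemma}

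\begin{proof}
For each complex $Z$ of $A_+$-modules, we have a natural quasi-isomorphism
\begin{equation}\label{eq:strict}
Ze=\Hom_{A_+}(A,Z)\to\Hom_{A_+}(BA,Z).
\end{equation}
It identifies $\cm(A,Y)$ with $Y$, the module $E_p(A,Y)$ with $(\Omega^pY)e$, and the
bimodule $RE_p$ with $N_p$. For $E=E_p$, the first morphism of \eqref{eq:image}
thus becomes $Y\lten_AN_p\to(\Omega^pY)e$. It is invertible because
$Y\ten_A\Omega^pA=\Omega^pY$ and $N_p$ is projective as a left module. The second one
becomes the adjunction isomorphism
\[
\RHom_{A_+}(X,\Omega^pY)\iso\RHom_A(X,(\Omega^pY)e).
\]
Hence $E_p\cong H(N_p)$, and each morphism $\phi:I_\cm\to\Sigma^nE_p$ identifies with
$HR(\phi)$. It remains to compute two restrictions.

The elements of $A$ have type $(0,0)$ in $\cm$. By \eqref{eq:filtration} and
\eqref{eq:hat}, the restriction of $\chi_p(f)$ to $A'$ is therefore the cochain of
length $0$ with value $\hat f$. It represents the bimodule morphism
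\[
A\to\Sigma^nE_p(A,A),\qquad a\mapsto a\hat f.
\]
This is the composition of the left action $A\to\Hom_{A_+}(BA,BA)$ with
$\Hom_{A_+}(BA,\hat f)$. By the naturality of \eqref{eq:strict} with respect to
the bimodule maps $A\leftarrow BA\to\Sigma^n\Omega^pA$, it corresponds to
$\hat f:A\to\Sigma^nN_p$.

The restriction of the inclusion $E_0\to E_p$ has the same form, with $\hat f$ the
identity map of $A\ten W^p$. This map represents $\theta^p$. The last assertion
follows from \eqref{eq:stage} because $H$ is fully faithful.
\end{proof}

Let $\iota_p:q^*E_p\to I_\cs$ be adjoint to the inclusion $E_p\to q_*I_\cs$. Then
$\iota_0$ is the canonical isomorphism recalled in \ref{ss:general}, and
$\iota_p\circ q^*H(\theta^p)=\iota_0$ by Lemma~\ref{lemma:chi}. The restriction map
\begin{equation}\label{eq:restriction}
\Hom_{\cd\cs^e}(I_\cs,\Sigma^nI_\cs)\to\Hom_{\cd\cm^e}(I_\cm,\Sigma^nq_*I_\cs)
\end{equation}
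takes $\xi$ to the adjoint of $\xi\iota_0$. In particular, it is bijective. For a
cocycle $f$ of $\Sigma^{-1}L_p$, Lemma~\ref{lemma:chi} now yields
\[
[\chi(f)]\circ\iota_0=\iota_p\circ q^*H(\hat f)
=\iota_0\circ q^*H(\theta^p)^{-1}\circ q^*H(\hat f),
\]
where we omit the suspensions. This means that
$[\chi(f)]=\Phi((\theta^p)^{-1}\hat f)$. By \eqref{eq:identification} and
Lemma~\ref{lemma:normalization}, the diagram induces $\Phi$.

Finally, suppose that $\cm$ is smooth, so that $I_\cm$ is compact in $\cd(\cm^e)$.
Since $q_*I_\cs$ is the increasing union of the $E_p$, the map
\[
\colim_p\Hom_{\cd\cm^e}(I_\cm,\Sigma^nE_p)\to\Hom_{\cd\cm^e}(I_\cm,\Sigma^nq_*I_\cs)
\]
is bijective. As the $\chi_p$ are quasi-isomorphisms and \eqref{eq:restriction} is
bijective, $\chi$ is a quasi-isomorphism. Hence so is $C_3\to C(\ct,\ct)$. \qed

\section{Proof of Theorem~\ref{thm:nonrealizable}}\label{s:nonrealizable}

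We use the Kodaira--Spencer class of a dg category with respect to a derivation
of the ground field, cf.\ \cite[3.5]{Sheridan}. It leads to the following
constraint on Hochschild cohomology algebras.

\begin{lemma}\label{lemma:derivation}
Let $k$ be a field and $\ct$ a small dg $k$-category with $HH^*(\ct,\ct)\neq0$.
Suppose that each non zero element of $HH^2(\ct,\ct)$ is invertible. Then each
derivation $\del$ of $k$ extends to a derivation of the ring $HH^0(\ct,\ct)$.
\end{lemma}

\begin{proof}
Let $(\fc,\tau)$ be as in \ref{ss:braces}. Choose homogeneous bases in the morphism
spaces of $\ct$. For $c\in\fc$, let $\nabla c$ be obtained by applying $\del$ to the
matrix coefficients of $c$. The additive operator $\nabla$ satisfies
\[
\nabla(\lambda c)=\del(\lambda)c+\lambda\nabla c,\qquad\lambda\in k,
\]
and it is a derivation for all the braces. By the Leibniz rule, it extends to
$T\fc$, where it is a derivation for $*$.

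Applying $\nabla$ to $\tau\{\tau\}=0$, we see that $\nabla\tau$ is a cocycle. Let
$\kappa\in HH^2(\ct,\ct)$ be its class. Since $HH^*(\ct,\ct)\neq0$, there is an object
$X$ with $H^*\ct(X,X)\neq0$. The projection onto the component of length $0$
induces a morphism of unital algebras $HH^*(\ct,\ct)\to H^*\ct(X,X)$. It
annihilates $\kappa$, because $\tau$, and hence $\nabla\tau$, has no such component. So
$\kappa$ is not invertible. By our hypothesis, it vanishes, and we have
$\nabla\tau=[\tau,h]$ for some $h\in\fc^0$.

The operator $D=\nabla+[h,?]$ is a derivation of $(T\fc,*)$ which annihilates
$\tau$. So it commutes with the differential $[\tau,?]$ of $T\fc$. It preserves $\fc$
and thus acts on $HH^*(\ct,\ct)$. On a word of length $2$, it is given by
\[
D(yz)=(Dy)z+y(Dz)+h\{yz\}.
\]
If $y$ and $z$ are cocycles, the differential of the word $yz$ is $\tau\{yz\}$. We
obtain
\[
D(\tau\{yz\})=\tau\{(Dy)z\}+\tau\{y(Dz)\}+\delta(h\{yz\}).
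\]
So $D$ induces a derivation of the ring $HH^0(\ct,\ct)$. In particular $D(1)=0$,
and therefore $D(\lambda1)=\del(\lambda)1$ for all $\lambda\in k$.
\end{proof}

Let $f\in k[t]$ be the monic minimal polynomial of $x$. Since $x$ is inseparable,
we have $f'=0$, and $k$ has characteristic $\ell>0$. We have $A^e=A[t]/(f)$. Write
$f=(t-x)g$ in $A[t]$. The exact sequence of bimodules
\[
0\to A\xrightarrow{\;g\;}A^e\xrightarrow{\;t-x\;}A^e\to A\to0
\]
shows that $HH^2_{sg}(A,A)$ contains an invertible element. As $A^e$ is
selfinjective, $HH^0_{sg}(A,A)$ is the stable endomorphism algebra of the bimodule
$A$. This is the quotient of $A$ by $g(x)=f'(x)=0$. So $HH^0_{sg}(A,A)$ is the
field $A$, and each non zero element of $HH^2_{sg}(A,A)$ is invertible.

Suppose that $HH^*_{sg}(A,A)$ is isomorphic, as a graded $k$-algebra, to the
Hochschild cohomology of a small dg category. By Lemma~\ref{lemma:derivation},
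each derivation $\del$ of $k$ extends to a derivation $D$ of $A$. Let $f^\del$ be
obtained by applying $\del$ to the coefficients of $f$. Then
\[
0=D(f(x))=f^\del(x)+f'(x)D(x)=f^\del(x).
\]
Since $f$ is monic, $f^\del$ has smaller degree than $f$, so $f^\del=0$. Thus the
coefficients of $f$ are annihilated by all derivations of $k$, which means that
they lie in $k^\ell$. As $f$ is a polynomial in $t^\ell$, it is then an $\ell$-th power
in $k[t]$. This contradicts its irreducibility. \qed

\end{document}
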